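\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}

\begin{document}

\title[Quotients of finite index]{Quotients of finite index in the space of orderings of $\Q(x)$: a proof from the axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of G\l adki and Marshall on quotients of the space of orderings of $\Q(x)$. The theorem says that a quotient structure of finite index is a space of orderings exactly when it is a profinite one, reduces the question to a finite subspace, and lists all quotient spaces of index two. Our proof uses only the axioms, compactness, and the basic constructions of subspaces, direct sums and group extensions. It needs neither the structure theory of connected components nor sheaves of spaces of orderings.
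\end{abstract}

\maketitle

\section{Introduction and notation}

Spaces of orderings are Marshall's axiomatic setting for the reduced theory of quadratic forms, and \cite{M96} is our reference for them. By a \emph{structure} we mean a pair $(X,G)$, where $X$ is a nonempty set and $G$ is a group of functions $X\to\{\pm1\}$ which contains $-1$ and separates points. We regard $X$ as a subset of the character group $\chi(G)$, with the induced topology. For $a,b\in G$ put
$$H(a)=\{\sigma\in X: a(\sigma)=1\},\qquad D(a,b)=\{c\in G: c(\sigma)\in\{a(\sigma),b(\sigma)\}\ \forall\sigma\in X\}.$$
Thus $D(1,a)$ is the group of those $c$ which equal $1$ on $H(a)$. One checks pointwise that $gD(a,b)=D(ga,gb)$, that $c\in D(a,b)$ iff $a\in D(c,-b)$, and that $c\in D(1,a)$ iff $-a\in D(1,-c)$. A structure is a \emph{space of orderings} if the following hold.
\begin{enumerate}
\item[(A1)] If $\xi\in\chi(G)$, $\xi(-1)=-1$, and $D(1,a)\subseteq\ker\xi$ for all $a\in\ker\xi$, then $\xi\in X$.
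\item[(A2)] If $b\in D(a_1,c)$ and $c\in D(a_2,a_3)$, then there is $d\in D(a_1,a_2)$ with $b\in D(d,a_3)$.
\end{enumerate}
The orderings of a formally real field, with the sign functions of its nonzero elements, form such a space \cite[Theorem 2.1.4]{M96}.

A \emph{translation} of a structure is a character $\delta\ne1$ with $\delta X=X$. It satisfies $\delta(-1)=1$, and its \emph{residue structure} is $(X|_{\ker\delta},\ker\delta)$. We take the following four facts from the general theory.
\begin{enumerate}
\item[(F1)] A space of orderings is compact \cite[Theorem 2.1.5]{M96}.
\item[(F2)] If $Y$ is a \emph{subspace} of a space of orderings, that is, a nonempty intersection of sets $H(a)$, then $(Y,G|_Y)$ is a space of orderings \cite[Theorem 2.4.3]{M96}.
\item[(F3)] The \emph{direct sum} $(A\sqcup B,G_A\times G_B)$ of spaces of orderings $(A,G_A)$ and $(B,G_B)$ is a space of orderings \cite[Theorem 4.1.1]{M96}.
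\item[(F4)] A structure with a translation $\delta$ is a space of orderings if and only if the residue structure is one.
\end{enumerate}
The ``if'' part of (F4) is the group extension construction \cite[Theorem 4.1.1]{M96}. The converse follows from (F2), because the residue structure is isomorphic to $H(t)$ for any $t$ with $\delta(t)=-1$. We also use the fact that a closed subgroup of $\chi(G)$ is determined by its annihilator in $G$. Annihilators are denoted by $\perp$.

A \emph{fan} is a space which contains every character $\xi$ with $\xi(-1)=-1$. Two orderings lie in the same \emph{connected component} if they are equal or belong to a common subspace which is a four-element fan. A space is \emph{profinite} if it is an inverse limit of finite spaces of orderings. We write $X_\delta=X\cap\delta X$, and $X^k$ for the set of products of $k$ elements of $X$, repetitions allowed.

A subgroup $G_0$ of $G$ containing $-1$ defines the \emph{quotient structure} $(X_0,G_0)$, where $X_0=X|_{G_0}$. Its value sets are the sets $D(a,b)\cap G_0$. The problem, which goes back to \cite{M79b}, is to decide when it is a space of orderings. Following \cite{GM}, put
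$$S=X^4\cap\chi(G/G_0),$$
and write each $\gamma\in S\setminus\{1\}$ as a product of as few orderings as possible. The subspace generated by the connected components of all the factors is called the \emph{core}.

G\l adki and Jacob proved that the space of orderings of $\Q(x)$ is profinite \cite{GJ1}, and studied its quotients of index two \cite{GJ2}. G\l adki and Marshall then showed that a quotient structure of finite index of this space is a space of orderings if and only if $S$ generates $\chi(G/G_0)$ and the quotient structure of the core is a space of orderings, and that it is then profinite. In index two they made the criterion explicit. These are Theorems 5.5 and 3.3 of \cite{GM}, which we cite in the numbering of the arXiv version. Our aim is to prove them more simply; together they form Theorem \ref{main} below. The proof in \cite{GM}, the only one known to us, rests on the representation theorem \cite{M80}, on decomposition theorems for unions of connected components, on a key lemma from the classification of finite spaces \cite[Lemma 4.6]{M79a}, and on the sheaf construction of \cite[Chapter 8]{M80b}. None of these is quoted here. We prove the small part of the first that is needed, and avoid the others.

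In Section 2 we show that $S$ must generate. In Section 3 we treat index two, where the main new step occurs: a single explicit instance of (A2), given in Lemma \ref{pairs}, replaces the analysis of the connected components of the quotient. In Section 4 we prove the main theorem. There one retraction yields the components, the direct sum decompositions and the finite quotients at once. The appendix, on which the main theorem does not depend, removes sheaves from the other sufficiency results of \cite{GM}.

\section{General quotients}

The following necessary condition is \cite[Theorems 2.4 and 5.1]{GM}, where it is deduced from the representation theorem of Becker--Br\"ocker and Marshall \cite{BB,M80}. From the proof of that theorem we borrow the plan of showing that a minimal counterexample is a fan. For functions with values $\pm1$ this takes one application of (A2).

\begin{theorem}\label{four}
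Let $(X,G)$ be a structure with $X$ compact. If the quotient structure $(X_0,G_0)$ is a space of orderings, then $S^\perp=G_0$. In particular, if $G_0=\ker\gamma$ has index two, then $\gamma\in X^4$.
\end{theorem}

\begin{proof}
Suppose that $g\in S^\perp\setminus G_0$. Consider the sets $Z=\bigcap_{a\in T}H(a)$, $T\subseteq G_0$, on which $g$ agrees with no element of $G_0$. They are nonempty, and $X$ is one of them. The intersection of a chain of such sets is again one, since an open set $H(gh)$ containing the intersection contains a member of the chain. So there is a minimal $Z$. As $Z|_{G_0}$ is a subspace of $X_0$, we may restrict everything to $Z$, by (F2). Then $g$ agrees with an element of $G_0$ on each set $H(a)$ with $1\ne a\in G_0$.

\smallskip
Claim: $D(1,a)\cap G_0=\{1,a\}$ for all $a\in G_0\setminus\{-1\}$.

If $e$ is a further element, then the nonempty sets $A=H(a)$, $B=H(-e)$, $C=H(-ae)$ partition $X$. Write functions on $X$ as triples accordingly. All the triples $(\pm1,\pm1,\pm1)$ lie in $G_0$, so $g$ agrees with an element of $G_0$ on the union of any two of the three parts. Multiplying $g$ by the element belonging to $A\cup B$, we may assume that $g=(1,1,w)$. Then $G_0$ contains elements of the form $(u,1,w)$ and $(1,v,w)$. Apply (A2) in $G_0$ to
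$$a_1=(1,1,1),\quad a_2=(1,1,-1),\quad a_3=-(1,v,w),\quad b=(u,1,w),\quad c=(-1,1,-1).$$
The resulting $d\in G_0$ equals $1$ on $A\cup B$, where $a_1=a_2=1$. It equals $b$ on $C$, where $a_3=-b$. Hence $d=g$, a contradiction which proves the claim.

\smallskip
By the claim and (A1), $X_0$ is a fan. So for $\sigma_1,\sigma_2,\sigma_3\in X$ there is $\sigma_4\in X$ which agrees with $\sigma_1\sigma_2\sigma_3$ on $G_0$. Since $\sigma_1\sigma_2\sigma_3\sigma_4\in S$, they agree on $G_1=G_0\cup gG_0$. Thus, for fixed $\sigma\in X$, the set $(\sigma X)|_{G_1}$ is a closed subgroup of $\chi(G_1)$. Its annihilator consists of the constants, so it is all of $\chi(G_1/\{\pm1\})$. Hence, for some $\tau\in X$, the character $\sigma\tau$ is trivial on $G_0$ and equals $-1$ at $g$. As $\sigma\tau\in S$, this contradicts $g\in S^\perp$.
\end{proof}

\section{Quotients of index two}

We start from the familiar link between translations and rigid elements (compare \cite[Chapter 4]{M96}).

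\begin{lemma}\label{trans}
Let $(X,G)$ be a space of orderings, and let $\alpha\ne1$ be a character with $\alpha(-1)=1$. Then $\alpha$ is a translation if and only if
\begin{equation}\label{star}
D(1,y)\subseteq\ker\alpha\quad\text{for all } y\in\ker\alpha\setminus\{-1\}.
\end{equation}
In this case $D(1,u)=\{1,u\}$ whenever $\alpha(u)=-1$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a translation and $y\in\ker\alpha\setminus\{-1\}$. Then $H(y)$ contains a pair $\sigma,\alpha\sigma$, and so $\alpha$ is trivial on $D(1,y)$.

Conversely, assume \eqref{star}. Let $\alpha(u)=-1$ and $c\in D(1,u)$. Replacing $c$ by $cu$ if necessary, we may assume that $\alpha(c)=1$. Since $-u\in D(1,-c)$, condition \eqref{star} forces $c=1$. Thus $D(1,u)=\{1,u\}$. Now let $\sigma\in X$ and $a\in\ker(\alpha\sigma)$. Either $\alpha(a)=-1$ and $D(1,a)=\{1,a\}$, or $\alpha(a)=\sigma(a)=1$ and both $\alpha$ and $\sigma$ are trivial on $D(1,a)$. So $\alpha\sigma\in X$, by (A1).
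\end{proof}

A \emph{large block} is a space of orderings which has a translation and at least four points. Its group has order at least $8$. A \emph{block} is a large block or a singleton space. For a character $\alpha$, we say that $u,u'$ form an \emph{$\alpha$-pair} if
$$\alpha(u)=\alpha(u')=-1\quad\text{and}\quad D(1,u)\cap D(1,u')=\{1\}.$$
In the rest of this section $G_0=\ker\gamma$, where $\gamma\ne1$ and $\gamma(-1)=1$. When $X=A\sqcup B$ is a direct sum, we write $\gamma=\alpha\beta$ with $\alpha\in\chi(G_A)$ and $\beta\in\chi(G_B)$.

\begin{lemma}\label{pairs}
(i) Let $\alpha\ne1$ be a character of the group of a large block. There is $u\notin\ker\alpha$ which forms an $\alpha$-pair with every $u'\notin\ker\alpha\cup\{u,-1\}$, and such $u'$ exist.

(ii) Let $X=A\sqcup B$, and let $(X_0,G_0)$ be a space of orderings. If $u,u'$ is an $\alpha$-pair in $G_A$ and $v,v'$ is a $\beta$-pair in $G_B$, then $D(1,-uu')\subseteq\ker\alpha$.
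\end{lemma}

\begin{proof}
(i) Let $\delta$ be a translation. No group is the union of two proper subgroups, so there is $u$ with $\alpha(u)=\delta(u)=-1$. By Lemma \ref{trans}, $D(1,u)=\{1,u\}$ and $D(1,-u)=\{1,-u\}$. If $u\in D(1,u')$, then $-u'\in D(1,-u)$, that is, $u'\in\{u,-1\}$. Finally, at least four elements lie outside $\ker\alpha$.

(ii) Otherwise there is $w\in uD(1,-uu')=D(u,-u')$ with $\alpha(w)=1$. The elements
$$a_1=(1,v),\quad a_2=(u,1),\quad a_3=-(u',1),\quad b=(1,v'),\quad c=(w,v')$$
satisfy the hypothesis of (A2), and all lie in the coset $G\setminus G_0$. Since (A2) holds in $G_0$, multiplication by a fixed element shows that it holds in this coset. We obtain $d\notin G_0$ lying in
$$D(a_1,a_2)\cap D(b,-a_3)=\bigl(D(1,u)\cap D(1,u')\bigr)\times\bigl(D(1,v)\cap D(1,v')\bigr)=\{1\},$$
which is absurd.
\end{proof}

The next theorem is the case of direct sums in \cite[Theorems 2.8 and 2.9]{GM}. The descriptions of the quotients in its easy half, and in the corollary, are those given in \cite{GM}.

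\begin{theorem}\label{two}
Let $(X,G)$ be a finite direct sum of at least two blocks, and let $\gamma$ be nontrivial on the group of each block. Then $(X_0,G_0)$ is a space of orderings if and only if the blocks can be grouped as $X=A\sqcup B$ so that either
\begin{enumerate}
\item[(a)] $A$ is a block, $B=\{\tau\}$, and $\gamma=\sigma\tau$ with $\sigma\in A$; or
\item[(b)] each of $A$ and $B$ is a large block or a sum of two singletons, and $\alpha$, $\beta$ are translations of $A$, $B$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
Whenever $B=\{\tau\}$ we have $G_0=\{(a,\alpha(a)):a\in G_A\}$, so that
\begin{equation}\label{adjoin}
(X_0,G_0)\cong(A\cup\{\alpha\},G_A).
\end{equation}
In case (a) this is the space $A$. In case (b), $\alpha$ and $\beta$ have the same nontrivial restriction to $G_0$, which is therefore a translation of $X_0$. Its kernel is $\ker\alpha\times\ker\beta$, so its residue structure is the direct sum of those of $A$ and $B$. By (F3) and (F4), $(X_0,G_0)$ is a space of orderings.

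Conversely, let $(X_0,G_0)$ be a space of orderings. By Theorem \ref{four}, $\gamma=\sigma_1\sigma_2\sigma_3\sigma_4$, and each block contains at least one factor. If all the blocks are singletons, then $\gamma$ is their product, so there are two or four of them, and (a) or (b) holds. Otherwise let $A$ be a large block and $B$ the sum of the remaining blocks.

\smallskip
Case 1: $B=\{\tau\}$. A translation $\delta$ of $A$ satisfies \eqref{star}. It still does so in the space \eqref{adjoin}, because adjoining a point can only shrink value sets. By Lemma \ref{trans}, $\delta\alpha\in A\cup\{\alpha\}$. Hence $\delta\alpha\in A$, so $\alpha\in A$ and (a) holds.

\smallskip
Case 2: $|B|\ge2$. There is a $\beta$-pair: use Lemma \ref{pairs}(i) if $B$ is one block, and otherwise take $v,v'\notin\ker\beta$ from the groups of two different blocks. Choose $u\in G_A$ as in Lemma \ref{pairs}(i). By part (ii),
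$$D(1,-uu')\subseteq\ker\alpha\quad\text{for all } u'\notin\ker\alpha\cup\{u,-1\}.$$
In particular $\alpha(-uu')=1$ for such $u'$, so $\alpha(-1)=1$. Taking $u'=-uy$ now gives \eqref{star}, and so $\alpha$ is a translation. By the same argument, $\gamma$ induces a translation of every large block. Each large block thus contains at least two of the four factors. It follows that $B$ is one large block or a sum of two singletons, and (b) holds.
\end{proof}

\begin{cor}\label{one}
Suppose that $(X,G)$ has a translation $\delta$ whose residue structure $X'$ is a finite sum of singletons. If $\gamma\in X^4$, then $(X_0,G_0)$ is a space of orderings.
\end{cor}

\begin{proof}
If $\gamma=\delta$, then $X_0=X'$. Otherwise $\delta$ restricts to a translation of $X_0$. Its residue structure is the quotient structure of $X'$ defined by $\gamma|_{\ker\delta}$, a product of two or four distinct points. This is the direct sum of a quotient of type (a) or (b) and the remaining singletons. Apply (F3) and (F4).
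\end{proof}

\section{The space of orderings of $\Q(x)$}

In this section $(X,G)$ is the space of orderings of $\Q(x)$. We recall its description (see \cite[Section 1]{GJ1}). The points of $X$ are $\sigma_{\pm\infty}$, one point $\sigma_t$ for each real transcendental $t$, and two points $\sigma_r^-,\sigma_r^+$ for each real algebraic $r$. They record the sign of a function near $\pm\infty$, at $t$, and just to the left or right of $r$. Thus $X$ is linearly ordered, and each real algebraic $r$ \emph{cuts} it between the neighbours $\sigma_r^-$ and $\sigma_r^+$. A function \emph{jumps} at $r$ if it takes different values at these two points. An irreducible polynomial changes sign exactly at its real roots. Hence $G$ consists of the functions which are constant on the intervals formed by finitely many cuts and which, whenever they jump at $r$, jump at all real conjugates of $r$.

For a monic irreducible $p$ with at least two real roots put $X_p=\{\sigma_r^\pm:p(r)=0\}$. Give $X_p$ the group of all functions $X_p\to\{\pm1\}$ which jump at every real root of $p$ or at none. The character $\sigma_r^-\sigma_r^+$ of this group does not depend on $r$. It is a translation, and its residue structure is a sum of singletons, one for each root. So $X_p$ is a large block, by (F3) and (F4). We call the sets $X_p$ and the remaining singletons the \emph{blocks of $X$}.

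The idea of separating roots by rational numbers comes from \cite[Theorem 1]{GJ1} and \cite[Lemma 3.1]{GM}. We put it in the form of a retraction, which requires no previous knowledge of $G|_Z$ and no count of dimensions.

\begin{lemma}\label{retract}
Let $Z$ be a nonempty finite union of blocks of $X$. There is a map $\rho:X\to Z$, equal to the identity on $Z$, such that
\begin{enumerate}
\item[(i)] $f\circ\rho\in G$ for every $f$ in the product of the groups of the blocks of $Z$;
\item[(ii)] $g\circ\rho=g$ if $g\in G$ and $\sigma_r^\pm\in Z$ for every jump $r$ of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make one cut between each two consecutive points of $Z$: at $r$ if they are $\sigma_r^-$ and $\sigma_r^+$, and at a rational number otherwise. Each resulting interval contains exactly one point of $Z$, and $\rho$ sends the interval to that point.

Suppose that $f\circ\rho$ jumps at a number $r$ whose minimal polynomial $p$ has another real root. Then $r$ is an irrational cut, so $X_p\subseteq Z$. Hence $f$, and with it $f\circ\rho$, jumps at all real roots of $p$. This proves (i). In (ii) every jump of $g$ is a cut, so $g$ is constant on each interval.
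\end{proof}

\begin{cor}\label{blocks}
A nonempty finite union of blocks of $X$ is a subspace, and is the direct sum of these blocks. The blocks are the connected components of $X$.
\end{cor}

\begin{proof}
By Lemma \ref{retract}(i), $G|_Z$ is the full product of the groups of the blocks of $Z$. For any further block $C$, the same statement for $Z\cup C$ gives an element of $G$ equal to $1$ on $Z$ and to $-1$ on $C$. So $Z$ is a subspace.

The points of a four-element fan have product $1$. As the sum is direct, so do those among them which lie in a given block. No one, two or three distinct orderings have product $1$, so the fan lies in one block. Conversely, any two points of $X_p$ lie in a four-element fan $\{\sigma_r^\pm,\sigma_s^\pm\}$.
\end{proof}

It follows that, if $\gamma$ is a product of orderings, the product $\gamma_C$ of the factors lying in a block $C$ depends only on $\gamma$. A shortest expression for $\gamma$ therefore meets exactly the blocks with $\gamma_C\ne1$. When $G_0$ has finite index, $S$ is finite, so the core $Y$ is the finite union of the blocks $C$ with $\gamma_C\ne1$ for some $\gamma\in S$. Put $Y_0=Y|_{G_0}$. If $S=\{1\}$, then $Y$ is empty, and we regard the condition on $Y$ below as fulfilled.

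\begin{theorem}[G\l adki--Marshall]\label{main}
Let $G_0$ be a subgroup of finite index in $G$ containing $-1$. The following are equivalent:
\begin{enumerate}
\item $(X_0,G_0)$ is a space of orderings.
\item $S$ generates $\chi(G/G_0)$, and the quotient structure $(Y_0,G_0|_Y)$ of the core is a space of orderings.
\item $(X_0,G_0)$ is a profinite space of orderings.
\end{enumerate}
If $G_0=\ker\gamma$ has index two, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\gamma$ has a shortest expression $\sigma_1\cdots\sigma_k$, with $\sigma_i\in X$ and $k\in\{2,4\}$, for which one of the following holds:
\begin{enumerate}
\item[(i)] all the $\sigma_i$ lie in one connected component;
\item[(ii)] the components of the $\sigma_i$ are all singletons;
\item[(iii)] $k=2$, and exactly one of the two components is a singleton;
\item[(iv)] $k=4$, the component of $\sigma_3$ and $\sigma_4$ is $X_{\sigma_3\sigma_4}$, and $\sigma_1,\sigma_2$ either have the component $X_{\sigma_1\sigma_2}$ or both have singleton components.
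\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(3) $\Rightarrow$ (1) is clear.

(1) $\Rightarrow$ (2). By Theorem \ref{four}, $S$ generates the finite group $\chi(G/G_0)$. The subspace $Y$ is cut out by the elements of $Y^\perp\subseteq S^\perp=G_0$. So $Y_0$ is a subspace of $X_0$, and (F2) applies.

(2) $\Rightarrow$ (3). Since $G_0=S^\perp$, whether an element $g\in G$ lies in $G_0$ depends only on $g|_Y$. Let $W\subseteq G_0$ be finite. Choose a nonempty finite union of blocks $Z\supseteq Y$ which contains $\sigma_r^\pm$ for every jump $r$ of an element of $W$. With $\rho$ as in Lemma \ref{retract}, put
$$K=\{g\circ\rho:g\in G_0\}.$$
By the lemma, $K$ is a finite subgroup of $G$ containing $-1$ and $W$. It lies in $G_0$, because $g\circ\rho=g$ on $Y$. The points $\sigma$ and $\rho(\sigma)$ agree on $K$, so restriction to $Z$ identifies $(X|_K,K)$ with $(Z|_{G_0},G_0|_Z)$. The latter is the direct sum of $(Y_0,G_0|_Y)$ and the blocks of $Z\setminus Y$, and so is a space of orderings.

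The groups $K$ form a directed family with union $G_0$. Any instance of (A2) in $G_0$ is solved in some $K$. By compactness, a character of $G_0$ lies in $X_0$ as soon as its restriction to each $K$ lies in $X|_K$. This gives (A1), and shows that $(X_0,G_0)$ is the inverse limit of the finite spaces $(X|_K,K)$.

(2) $\Leftrightarrow$ (4). Both conditions require $\gamma\in X^4$. Then $Y$ is the direct sum of the components of the $\sigma_i$, and $\gamma$ is nontrivial on the group of each. If there is only one component, it is some $X_p$. In this case (i) holds, and so does (2), by Corollary \ref{one}.

If there are several components, apply Theorem \ref{two} to $Y$. Its case (a) is (iii), or (ii) with $k=2$. Its case (b) is (iv), or (ii) with $k=4$. To see this last point, let $\sigma\ne\sigma'$ lie in a block $C$. An equation $\sigma\sigma'=\tau\tau'$ with $\tau,\tau'\in X$ forces $\tau,\tau'\in C$, by Corollary \ref{blocks}. So $X_{\sigma\sigma'}\subseteq C$, with equality exactly when $\sigma\sigma'$ is a translation of $C$.
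\end{proof}

Taking $G_0=G$ we recover \cite[Theorem 1]{GJ1}: the space $(X,G)$ is itself profinite.

\begin{example}
Let $r,s,t$ be the three real roots of $x^3-3x+1$. The characters $\sigma_r^+\sigma_\pi$ and $\sigma_r^-\sigma_r^+\sigma_e\sigma_\pi$ define spaces of orderings, of types (a) and (b). The characters $\sigma_r^+\sigma_s^+\sigma_t^+\sigma_\pi$ and $\sigma_r^+\sigma_s^+\sigma_e\sigma_\pi$ do not, because $\sigma_r^+\sigma_s^+\sigma_t^+\notin X$. They are excluded by Cases 1 and 2, respectively, of the proof of Theorem \ref{two}.
\end{example}

\section{Appendix: Patching without sheaves}

On the way to their main theorem, G\l adki and Marshall use sheaves to prove the following result \cite[Theorem 5.4]{GM}. We have not needed it, but it too has a direct proof. We quote one further fact: in a space without infinite fans, each non-singleton component has the form $X_\delta$ with $\delta\ne1$ and $|X_\delta|\ge4$ \cite[Theorem 4.6.1]{M96}. In particular, it is closed.

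\begin{theorem}\label{patch}
Let $(X,G)$ be a space of orderings with no infinite fans and with finitely many non-singleton components. For every quotient structure of finite index, conditions {\rm(1)} and {\rm(2)} of Theorem \ref{main} are equivalent.
\end{theorem}

\begin{proof}
Apply Theorem \ref{four} to $G$ as a subgroup of the group of all continuous functions $X\to\{\pm1\}$. Four orderings with product $1$ on $G$ are equal in pairs or form a fan. So a continuous function lies in $G$ if it agrees with some element of $G$ on each component.

Let $Y$ be a finite union of components. Every neighbourhood of $Y$ contains a clopen set $U\supseteq Y$ which meets no other non-singleton component. For such $U$ and for $g\in G$, the function $g_U$ equal to $g$ on $U$ and to $1$ elsewhere lies in $G$. Hence $Y$ is a subspace and is the direct sum of its components. So we may take $Y$ to be the core, and (1) $\Rightarrow$ (2) follows as before. Now assume (2), so that membership in $G_0$ is decided on $Y$.

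Given an instance of (A2) in $G_0$, take $d\in G$ which solves it on $X$, and $e\in G_0$ which solves it on $Y$, hence on some $U$. Then $e_Ud_Ud\in G_0$ solves it on $X$.

Let $\xi\in\chi(G_0)$ satisfy the hypothesis of (A1). Suppose first that $\xi$ is trivial on $Y^\perp$. If $a\in\ker\xi$, $c\in G_0$, and the relation $c\in D(1,a)$ holds on $Y$, then $c_U\in D(1,a)$ for some $U$, so $\xi(c)=\xi(c_U)=1$. Thus $\xi\in Y_0$, by (A1) for $Y_0$.

Suppose instead that $\xi(u)=-1$ for some $u\in Y^\perp$. Choose $U\subseteq H(u)$, and define $\xi'\in\chi(G)$ by $\xi'(g)=\xi(gg_U)$. For $g\in G_0$ we have $g_U\in D(1,-u)\cap G_0\subseteq\ker\xi$, so $\xi'$ extends $\xi$. Since $c\in D(1,a)$ implies $cc_U\in D(1,aa_U)$, axiom (A1) for $X$ gives $\xi'\in X$. Hence $\xi\in X_0$.
\end{proof}

\begin{rem}
For a space without four-element fans, that is, an SAP space, Theorems \ref{patch} and \ref{two} show that the condition $\gamma\in X^4$ is sufficient in index two. This is \cite[Theorem 2.5]{GM}. With this result, the proof of Corollary \ref{one} works for every SAP residue space, and so for every non-singleton component of a space of stability index two. Combined with Theorems \ref{patch} and \ref{two}, this gives \cite[Theorem 2.9]{GM}: condition (4) is sufficient for spaces of stability index two with finitely many non-singleton components.
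\end{rem}

\end{document}
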